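\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,total={5.5in,8.5in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pd}{\partial}

\title{Conserved scalar-tensor equations with few scalars are variational}
\author{Claude}
\date{Autonomous unpublished manuscript}

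\begin{document}
\maketitle

\begin{abstract}
We show that generally covariant second order field equations for a metric and $N$ scalar fields in dimension $n$, subject to Noether's divergence identity, locally come from a Lagrangian whenever $N<n$, and that this fails for every $N\geq n$. This answers in particular the existence question for an action in the bi-scalar extension of Horndeski's theory. For this we compare the Helmholtz operator of the equations with that of their reductions along the level sets of the scalar fields.
\end{abstract}

\tableofcontents

\section{Introduction}

The field equations of a generally covariant action are never independent. For a metric $g$ and scalar fields $\phi^1,\dots,\phi^N$ on an $n$-dimensional manifold, Noether's second theorem relates the metric equation $G_{\mu\nu}$ and the scalar equations $E_I$ by
\begin{equation}\label{eq:noether}
2\nabla^\mu G_{\mu\nu}+E_I\,\pd_\nu\phi^I=0 .
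\end{equation}
The classical uniqueness theorems for second order theories of gravity start from this identity. One determines all of its solutions and afterwards looks for a Lagrangian. This was done by Lovelock \cite{Lov71} for $N=0$ and by Horndeski \cite{Hor74} for $N=1$ and $n=4$. In both cases every solution turned out to be variational.

With several scalar fields the situation has been less clear. The covariant multi-Galileons \cite{PS13} do not exhaust the second order theories \cite{KTY13}. Ohashi, Tanahashi, Kobayashi and Yamaguchi \cite{OTKY15} carried out the first half of Horndeski's programme for $N=2$ and $n=4$, but did not obtain an action for the resulting equations (see also the review \cite{Kob19}). More recently, Horndeski \cite{Hor24} constructed Lagrangians for four-dimensional bi-scalar equations which are assumed from the outset to be Euler--Lagrange expressions. This leaves the question of whether \eqref{eq:noether} alone forces the existence of an action, or whether further integrability conditions are needed.

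The question is a case of the problem of Takens \cite{Tak77}, which asks when symmetries together with their conservation laws imply a variational principle. Positive answers in low order are known for gauge fields \cite{MPV08} and for a metric alone \cite{AP12}. They are also known for second order systems whose symmetries are transitive on the bundle of fields \cite{Daf20}, which is not the case here, since diffeomorphisms do not change the values of a scalar. Our main result answers the question for every $n\geq 2$, every $N$ and every signature.

\begin{introtheorem}[See Theorem \ref{thm:main}]\label{thm:intro main}
Let $N<n$. Every generally covariant second order system $(G_{\mu\nu},E_I)$ satisfying \eqref{eq:noether} is locally variational.
\end{introtheorem}

The equations may depend smoothly and arbitrarily on $\phi$ and $d\phi$, and they may involve the orientation. The bound on $N$ is optimal, even for polynomial equations that do not involve the orientation:

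\begin{introtheorem}[See Proposition \ref{prop:counterexample}]\label{thm:intro sharp}
For all $N\geq n\geq 2$ there is a generally covariant second order system which satisfies \eqref{eq:noether} and is not locally variational.
\end{introtheorem}

In dimension four, the divergence identity therefore implies an action principle for up to three scalar fields, and no longer does so for four. We point out that the proof of Theorem \ref{thm:intro main} uses no classification of the solutions of \eqref{eq:noether}, and does not provide one.

\subsection*{Outline and main results}

A system is locally variational exactly if its Helmholtz operator $H$ vanishes. As in \cite{AP12}, our starting point is that $H$ annihilates infinitesimal diffeomorphisms. For a metric alone this suffices in second order. With scalar fields it leaves room for a first order and a zeroth order part of $H$, which we have to exclude.

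\medskip

$\rhd$ In \textbf{Section \ref{sec:systems}} we recall the cyclic identities that govern the dependence of $G$ on second derivatives. We then compute to what extent $E$ and $H$ fail to satisfy the same identities. The failure has a symmetry (Proposition \ref{prop:defect}), which will make it vanish in directions tangent to the level sets of $\phi$.

\medskip

$\rhd$ Such directions exist when $N<n$. In \textbf{Section \ref{sec:reduction}} we show that a conserved system becomes variational after reduction along one of them. Consequently, the relevant parts of $H$ vanish wherever the inner products $X^{IJ}=g(d\phi^I,d\phi^J)$ are constant to first order along the level sets.

\medskip

$\rhd$ In \textbf{Section \ref{sec:vanishing}} we expand $H$ in the derivative of $X$ along the level sets and show that there can be no leading term. This proves Theorem \ref{thm:intro main}.

\medskip

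$\rhd$ Finally, \textbf{Section \ref{sec:examples}} contains the examples for Theorem \ref{thm:intro sharp}, as well as the following global form of the main result.

\begin{introtheorem}[See Corollary \ref{cor:lagrangian}]
Let $N<n$. If a system as in Theorem \ref{thm:intro main} is defined for all values of $\phi$ and $d\phi$, then it is the Euler--Lagrange expression of an explicit generally covariant Lagrangian of second order.
\end{introtheorem}

\subsection*{Notations and conventions}

Throughout, $n\geq 2$ and the signature is fixed. We work on $\mathbb R^n$, with tangent space $V$ and coordinate covectors $e^\mu=dx^\mu$, and we put $W=\mathbb R^N$. Our field variables are $\psi=(g^{\mu\nu},\phi^I)$, with the \emph{inverse} metric. Directions in field space are denoted by $v,w\in\Sym^2V\oplus W$, while $h,h'$ always lie in $\Sym^2V$ and $z,z',z''$ always lie in $W$. Juxtaposition denotes the symmetric product $kl=\frac12(k\otimes l+l\otimes k)$.

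For a covector $k$ and $y\in\Sym^2V^*$, we write $\pd_v^{k}$ and $\pd_v^{y}$ for the derivatives of a function on jet space along the translations
\[
\psi_\mu\mapsto\psi_\mu+t\,k_\mu v,\qquad\qquad \psi_{\mu\nu}\mapsto\psi_{\mu\nu}+t\,y_{\mu\nu}v .
\]
These operators commute with each other. The total derivative is $D_\mu$, and in computations involving it all auxiliary vectors and covectors have constant components. In pointwise identities we identify $V$ with $V^*$ by means of $g$.

\section{Conserved systems and their Helmholtz operator}\label{sec:systems}

The aim of this section is to collect those consequences of \eqref{eq:noether} that hold for any number of scalar fields.

\subsection{Recollections on variational systems}

\begin{definition}\label{def:system}
Let $\mathcal U$ be an open set of $1$-jets of $\psi$, invariant under orientation preserving local diffeomorphisms. A \emph{covariant second order system} $\Delta=(G_{\mu\nu},E_I)$ consists of smooth functions on the set of all $2$-jets lying over $\mathcal U$, which transform under these diffeomorphisms as a symmetric tensor density and $N$ scalar densities. It is \emph{conserved} if it satisfies \eqref{eq:noether}. It is \emph{locally variational} if, near every jet, it is the Euler--Lagrange expression of some Lagrangian.
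\end{definition}

We write $G_h=G_{\mu\nu}h^{\mu\nu}$, $E_z=E_Iz^I$ and $\Delta_v=G_h+E_z$ for $v=(h,z)$. A vector field $\xi$ acts on the fields by
\begin{equation}\label{eq:lie}
\Lie_\xi\psi=\big(\xi^\rho\pd_\rho g^{\mu\nu}-g^{\mu\rho}\pd_\rho\xi^\nu-g^{\rho\nu}\pd_\rho\xi^\mu,\ \ \xi^\rho\pd_\rho\phi^I\big).
\end{equation}
The metric component has symbol $-2k\xi$. The system is conserved if and only if $\int\Delta\cdot\Lie_\xi\psi=0$ for all compactly supported $\xi$. In coordinates, this reads
\begin{equation}\label{eq:noether coordinates}
2D_\mu\big(g^{\mu\rho}G_{\rho\nu}\big)+G_{\mu\rho}\,\pd_\nu g^{\mu\rho}+E_I\,\pd_\nu\phi^I=0 .
\end{equation}

Let $\ell$ be the linearization of $\Delta$ and $\ell^*$ its formal adjoint. The \emph{Helmholtz operator} is the skew-adjoint operator $H=\ell-\ell^*$. Up to sign, $\int w'\cdot Hw$ is the exterior derivative of the $1$-form $w\mapsto\int\Delta\cdot w$ on the space of fields. A system is locally variational if and only if $H=0$ \cite[Section 5.4]{Olv93}. We write
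\[
(Hw)_v=H_2(e^\mu e^\nu;v,\pd_\mu\pd_\nu w)+H_1(e^\mu;v,\pd_\mu w)+H_0(v,w),
\]
where
\begin{align}
H_2(y;v,w)&=\pd_w^{y}\Delta_v-\pd_v^{y}\Delta_w,\label{eq:H2}\\
H_1(k;v,w)&=\pd_w^{k}\Delta_v+\pd_v^{k}\Delta_w-2D_\mu\pd_v^{e^\mu k}\Delta_w.\label{eq:H1}
\end{align}

From now on, until the end of Section \ref{sec:vanishing}, $\Delta$ is a conserved covariant second order system. The following observation is standard, cf.\ \cite{Tak77,AP12}.

\begin{lemma}\label{lem:basic}
For every vector field $\xi$ we have $\ell(\Lie_\xi\psi)=\Lie_\xi\Delta=\ell^*(\Lie_\xi\psi)$. In particular,
\begin{equation}\label{eq:basic}
H(\Lie_\xi\psi)=0 .
\end{equation}
\end{lemma}
\begin{proof}
The first equality is infinitesimal covariance. For the second, we may assume that $\xi$ has compact support. Differentiating $\int\Delta\cdot\Lie_\xi\psi=0$ in a direction $w$ gives
\[
\int \ell(w)\cdot\Lie_\xi\psi=-\int\Delta\cdot\Lie_\xi w=\int\Lie_\xi\Delta\cdot w.\qedhere
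\]
\end{proof}

\subsection{Cyclic forms}

Let $U$ be a finite-dimensional real vector space. We call a bilinear form $B$ on $\Sym^2U$ \emph{cyclic} if $B(kl,kk)=0$ for all $k,l\in U$. This is the identity on which the classifications in \cite{Lov71,Hor74} are based.

\begin{lemma}\label{lem:cyclic}
\leavevmode
\begin{enumerate}
\item A cyclic form is symmetric and satisfies $B(kl,kl')=-\frac12B(kk,ll')$.
\item A bilinear form with $B(kl,kl')=0$ for all $k,l,l'$ is zero.
\item Suppose that a multilinear form in $r$ arguments from $\Sym^2U$ is cyclic in the pairs of arguments given by the edges of a connected graph on $\{1,\dots,r\}$. Then it is symmetric and cyclic in every pair, and it is zero if $r>\dim U$.
\item A trilinear form which is symmetric in one pair of arguments and skew in another pair is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating $B(kl,kk)=0$ with respect to $k$ gives $B(ll',kk)=-2B(kl,kl')$. For $l'=l$ the right hand side is symmetric in $k$ and $l$. Since squares span $\Sym^2U$, this proves (1), and (2) follows from (1).

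In (3), the transpositions along the edges generate the symmetric group, which gives the first claim. For the second, evaluate on squares $k_1k_1,\dots,k_rk_r$. If $r>\dim U$, we may assume that $k_1=\sum_{i>1}c_ik_i$. Then $k_1k_1=\sum c_ik_1k_i$, and the $i$-th term contributes zero by cyclicity in the pair $(1,i)$.

In (4), the two transpositions are conjugate in the symmetric group on three letters, so they cannot act on a nonzero form by opposite signs.
\end{proof}

We will also use the decompositions into Schur functors
\[
\Lambda^3(\Sym^2W)=S_{411}W\oplus S_{33}W,\qquad \Lambda^4(\Sym^2W)=S_{5111}W\oplus S_{431}W,
\]
see \cite[Section 2.3]{Wey03}. Writing $x_{ij}$ for the product of the $i$-th and $j$-th basis vectors of $W$, the highest weight vectors are $x_{11}\wedge x_{12}\wedge x_{13}$ and $x_{11}\wedge x_{12}\wedge x_{22}$ in the first case. In the second case they are $x_{11}\wedge x_{12}\wedge x_{13}$ wedged with $x_{14}$ or with $x_{22}$. This has the following consequence.

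\begin{lemma}\label{lem:plethysm}
\leavevmode
\begin{enumerate}
\item An alternating $4$-form $\rho$ on $\Sym^2W$ is zero if $\rho(uz,uz',uz'',-)=0$ for all $u,z,z',z''\in W$.
\item An alternating $3$-form $\tau$ on $\Sym^2W$ is zero if $\tau(uz,uz',uz'')=0$ and $\tau(uu,uu',u'u')=0$ for all $u,u',z,z',z''\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case, the listed elements span a $\mathrm{GL}(W)$-submodule which contains all highest weight vectors.
\end{proof}

\subsection{The dependence on second derivatives}

\begin{proposition}\label{prop:galileon}
For all $v,w,h,h',k,l,\xi$ and $y$ we have:
\begin{enumerate}
\item $\pd_w^{kk}G_{k\xi}=0$ and $\pd_{k\xi}^{kk}\Delta=0$.
\item $\pd_v^{kk}\pd_w^{kl}G=0$, and $G$ is polynomial in the second derivatives of $\psi$.
\item $H_2(y;h,h')=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first identity in (1) is the vanishing of the third derivatives in \eqref{eq:noether coordinates}. The second is covariance under the vector field $(k\cdot x)^3\xi$ at the origin. By the first identity, the form $\pd_{w_1}^{y_1}\cdots\pd_{w_r}^{y_r}G_h$ is cyclic in each pair $(h,y_i)$, so that (2) follows from Lemma \ref{lem:cyclic}(3). Likewise, $\pd_{h'}^yG_h$ is cyclic in $(h,y)$ and in $(h',y)$. It is therefore symmetric in $h$ and $h'$, which gives (3).
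\end{proof}

The identity in (2) is not inherited by divergences. The next lemma computes the error.

\begin{lemma}\label{lem:divergence}
Let $f^\mu$ be functions of the $2$-jet and write $f(k)=k_\mu f^\mu$. Suppose that $\pd_w^{kk}f(k)=0$ and $\pd_v^{kk}\pd_w^{kl}f^\mu=0$ for all $v,w,k,l$. Then $D_\mu f^\mu$ is a function of the $2$-jet and
\[
\pd_v^{kk}\pd_w^{kl}\,D_\mu f^\mu=\tfrac12\big(\pd_w^k\pd_v^{kk}-\pd_v^k\pd_w^{kk}\big)f(l).
\]
\end{lemma}
\begin{proof}
The first hypothesis says that no third derivatives occur. From $[\pd_w^{kl},D_\mu]=\frac12(k_\mu\pd_w^l+l_\mu\pd_w^k)$ and the second hypothesis we obtain
\[
\pd_v^{kk}\pd_w^{kl}D_\mu f^\mu=\pd_v^k\pd_w^{kl}f(k)+\tfrac12\pd_w^l\pd_v^{kk}f(k)+\tfrac12\pd_w^k\pd_v^{kk}f(l).
\]
The middle term vanishes. Differentiating $\pd_w^{kk}f(k)=0$ with respect to $k$ gives $\pd_w^{kl}f(k)=-\frac12\pd_w^{kk}f(l)$, and the formula follows.
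\end{proof}

Let $K$ denote the metric-metric block of $H$. It is the Helmholtz operator of $G$ when $\phi$ is kept fixed. By Proposition \ref{prop:galileon}(3) it has order at most one, so its symbol
\[
P(k;h,h')=H_1(k;h,h')
\]
is a tensor density, symmetric in $h$ and $h'$. We write $K_0$ for the metric-metric block of $H_0$. Let us also introduce
\[
\Sigma_k(v,w;h)=\big(\pd_w^k\pd_v^{kk}-\pd_v^k\pd_w^{kk}\big)G_h .
\]

\begin{proposition}\label{prop:defect}
\leavevmode
\begin{enumerate}
\item We have $\pd_v^{kk}\pd_w^{kl}E_{d\phi(\xi)}=-\Sigma_k(v,w;l\xi)$. In particular, this expression is symmetric in $l$ and $\xi$.
\item The tensor $P$ is a function of the $2$-jet, polynomial in the second derivatives. The expression $\pd_v^{kk}\pd_w^{kl}P(k';h,h')$ is symmetric in $l$ and $k'$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), contract \eqref{eq:noether coordinates} with $\xi$ and apply $\pd_v^{kk}\pd_w^{kl}$. This kills the middle term, and Lemma \ref{lem:divergence} applies to $f^\mu=g^{\mu\rho}G_{\rho\nu}\xi^\nu$ by Proposition \ref{prop:galileon}.

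For (2), the same operator kills the first two terms of \eqref{eq:H1}. Lemma \ref{lem:divergence} applies to $f^\mu=\pd_h^{e^\mu k'}G_{h'}$, and $f(l)=\pd_h^{lk'}G_{h'}$ is symmetric in $l$ and $k'$.
\end{proof}

\section{Reduction along the level sets}\label{sec:reduction}

In this section and the next we assume that $N<n$. Our purpose here is to find a large set of jets at which $K$ vanishes.

\begin{definition}
A jet is \emph{regular} if the matrix $X^{IJ}=g^{\mu\nu}\pd_\mu\phi^I\pd_\nu\phi^J$ is invertible. At a regular jet we put $L=\ker(d\phi)\neq 0$, so that $V=L\oplus L^\perp$, and we identify $L^\perp$ with $W$ by means of $d\phi$. We write
\[
\pi=\Sym^2(d\phi)\colon\Sym^2V\longrightarrow\Sym^2W,\qquad\qquad b=dX|_L\colon L\longrightarrow\Sym^2W .
\]
\end{definition}

Regular jets are dense, and we will only work with those. The kernel of $\pi$ is the span $LV$ of the products $\eta\xi$ with $\eta\in L$ and $\xi\in V$. In terms of the Hessians $Y^I=\nabla d\phi^I$, we have
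\begin{equation}\label{eq:b}
b(\eta)^{IJ}=Y^I(\eta,\nabla\phi^J)+Y^J(\eta,\nabla\phi^I).
\end{equation}

The next lemma produces a Lagrangian out of a rescaling, as does the usual homotopy formula \cite[Section 5.4]{Olv93}. Here it is a coordinate which is rescaled.

\begin{lemma}\label{lem:reduction}
If $\psi$ and $w$ are independent of $x^n$, then $Hw=0$.
\end{lemma}
\begin{proof}
Setting all derivatives with respect to $x^n$ equal to zero gives a system $\bar\Delta$ in $n-1$ variables. Its linearization and Helmholtz operator are the restrictions of $\ell$ and $H$ to fields independent of $x^n$. It therefore suffices to show that $\bar\Delta$ is variational.

Take $\xi=x^n\pd_n$. By \eqref{eq:lie}, $\Lie_\xi$ acts on fields independent of $x^n$ by a constant linear map $Z$ of field space. For such fields, Lemma \ref{lem:basic} gives
\[
\ell^*(Z\psi)\cdot w=\Lie_\xi\Delta\cdot w=\pd_\mu(\xi^\mu\,\Delta\cdot w)-\Delta\cdot\Lie_\xi w=\Delta\cdot w-\Delta\cdot Zw .
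\]
The Euler--Lagrange expression of $\bar\Delta\cdot Z\psi$, paired with $w$, is $\ell^*(Z\psi)\cdot w+\Delta\cdot Zw=\Delta\cdot w$. Hence $\bar\Delta\cdot Z\psi$ is a Lagrangian for $\bar\Delta$.
\end{proof}

\begin{lemma}\label{lem:killing}
Consider a regular $2$-jet and $0\neq\eta\in L$ with $b(\eta)=0$. In suitable oriented coordinates, $\eta=\pd_n$ and the given jet is the $2$-jet of a field independent of $x^n$.
\end{lemma}
\begin{proof}
We first extend $\eta$ to a vector field for which $\Lie_\eta\psi$ has zero $1$-jet at the given point. Let $A=\nabla\eta$ at that point. Then $\Lie_\eta g$ vanishes at the point if $A$ is skew. In that case $\eta(\phi^I)$ has zero $1$-jet if $A\nabla\phi^I=Y^I(\eta,-)$. The vectors $\nabla\phi^I$ are independent, so a skew $A$ with these values exists as soon as $Y^I(\eta,\nabla\phi^J)$ is skew in $I$ and $J$. By \eqref{eq:b}, this is our assumption. The second derivatives of $\eta$ can then be chosen to cancel the first derivatives of $\Lie_\eta g$, by the formula for the Christoffel symbols.

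In coordinates centred at the point with $\eta=\pd_n$, the field $\psi$ has the same $2$-jet as $\psi(x^1,\dots,x^{n-1},0)$.
\end{proof}

\begin{corollary}\label{cor:reduction}
Consider a regular $2$-jet with $b=0$.
\begin{enumerate}
\item We have $P(k;-,-)=0$ at this jet whenever $k$ is orthogonal to some nonzero $\eta\in L$.
\item If $K$ has order zero and $K_0$ is a function of the $2$-jet, then $K_0=0$ at this jet.
\end{enumerate}
\end{corollary}
\begin{proof}
Both expressions are tensorial, so we may use the coordinates and the field of Lemma \ref{lem:killing}. Now apply Lemma \ref{lem:reduction} to $w=e^{k\cdot x}h$ with $k_n=0$.
\end{proof}

\section{The vanishing of the Helmholtz operator}\label{sec:vanishing}

We now show that $K=0$, treating its first order and its zeroth order part in turn. Throughout this section all jets are regular, the letters $\eta,\eta',\eta''$ denote elements of $L$, and $u=d\phi(k)\in W$.

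\subsection{The first order part}

\begin{lemma}\label{lem:P}
We have $P(\xi;kk,h)=-H_2(kk;h,d\phi(\xi))$. In particular, $P(\eta;-,-)=0$, and $P=0$ at all jets with $b=0$.
\end{lemma}
\begin{proof}
The terms of second order in $\xi$ in the metric component of \eqref{eq:basic} give
\begin{equation}\label{eq:P and H2}
2P(k;h,k\xi)=H_2(kk;h,d\phi(\xi)).
\end{equation}
By \eqref{eq:H2} and Proposition \ref{prop:galileon}(1), the right hand side vanishes for $h=k\xi'$. Hence $P(k;k\xi,k\xi')=0$. Differentiating this with respect to $k$ in the direction $l$ yields
\begin{equation}\label{eq:polarized}
P(l;k\xi,k\xi')+P(k;l\xi,k\xi')+P(k;k\xi,l\xi')=0 .
\end{equation}
For $\xi=k$ and $\xi'=l$ we get $P(l;kk,kl)=-P(k;kk,ll)$. On the other hand, exchanging $k$ and $l$ in \eqref{eq:polarized} and then taking $\xi=\xi'=k$ gives $P(l;kk,kl)=0$. It follows that $P(k;kk,h)=0$ for all $h$. Differentiating once more, we find $P(\xi;kk,h)=-2P(k;k\xi,h)$. Together with \eqref{eq:P and H2}, this proves the formula, and hence that $P(\eta;-,-)=0$.

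If $b=0$, then $P(k;-,-)$ also vanishes for $k\in L^\perp$, by Corollary \ref{cor:reduction}(1).
\end{proof}

Fix the $2$-jet of $g$ and the $1$-jet of $\phi$. By Proposition \ref{prop:defect}(2), $P$ is then a polynomial in $Y\in W\otimes\Sym^2V$. By \eqref{eq:b}, $b$ is a surjective linear function of $Y$. We choose a complement to its kernel and expand polynomials by their degree in $b$. Note that
\begin{equation}\label{eq:variation of b}
\pd_z^{k\eta}\,b=g(\eta,-)\otimes zu ,
\end{equation}
while $\pd_z^{y}b=0$ for $y$ in $\Sym^2L$ or in $\Sym^2L^\perp$.

\begin{lemma}\label{lem:order two}
Let $f=P(k';h,h')$ for fixed $k',h,h'$. If $f$ has no terms of degree $0$ or $1$ in $b$, then $f=0$.
\end{lemma}
\begin{proof}
Since $P(\eta';-,-)=0$, Proposition \ref{prop:defect}(2) shows that $\pd_z^{kk}\pd_{z'}^{k\eta'}f=0$. Take $k=u+t\eta$. The coefficient of $t$ is
\[
2\,\pd_z^{u\eta}\pd_{z'}^{u\eta'}f+\pd_z^{uu}\pd_{z'}^{\eta\eta'}f=0 .
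\]
Suppose that $f\neq0$, and let $f_d$ be its nonzero part of lowest degree $d\geq2$ in $b$. Consider the part of degree $d-2$ of the above identity. By \eqref{eq:variation of b}, it says that the Hessian of $f_d$ with respect to $b$ vanishes on all pairs
\[
g(\eta,-)\otimes zu,\qquad g(\eta',-)\otimes z'u .
\]
By Lemma \ref{lem:cyclic}(2) this Hessian is zero, which contradicts $d\geq2$.
\end{proof}

\begin{proposition}\label{prop:first order}
We have $P=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:P}, $P$ vanishes along $b=0$. Fix $\eta\in L$ and $\xi\in V$. At a point with $b=0$, let $P'(a;h,h')$ denote the derivative of $P(\xi;h,h')$ in the direction $\delta b=g(\eta,-)\otimes a$, where $a\in\Sym^2W$. By Lemma \ref{lem:order two}, it suffices to prove that $P'=0$ for all such choices.

Since $d\phi(\eta)=0$, the symmetry in Proposition \ref{prop:defect}(1) gives $\pd_v^{kk}\pd_w^{k\eta}E=0$. The same identity holds for $G$ by Proposition \ref{prop:galileon}(2). It follows from \eqref{eq:H2} that $\pd_z^{k\eta}H_2(kk;-,-)=0$. By Lemma \ref{lem:P} and \eqref{eq:variation of b}, this implies
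\begin{equation}\label{eq:key}
P'(zu;kk,h)=0\qquad\text{for all }z,\ k,\ h .
\end{equation}

\medskip
\noindent\textit{Components along $L$.} Substitute $k=u+t\eta'$ in \eqref{eq:key}. The coefficient of $t^2$ gives $P'(-;\eta'\eta',h)=0$. The coefficient of $t$ says that $P'(zu;u'\eta',h)$ is skew in $u$ and $u'$. As it is symmetric in $z$ and $u$, it vanishes by Lemma \ref{lem:cyclic}(4). Thus $P'(-;h',h)=0$ for $h'\in LV$, and Lemma \ref{lem:order two} shows that
\begin{equation}\label{eq:P factors}
P(k;h,h')=0\qquad\text{if $h$ or $h'$ lies in }LV
\end{equation}
at every regular jet. We can therefore view $P(k;-,-)$ as a form on $\Sym^2W$. Now \eqref{eq:key} says that $P'$ is cyclic in its first two arguments. Consequently, $P'$ is a totally symmetric trilinear form on $\Sym^2W$.

\medskip
\noindent\textit{The remaining component.} We claim that, at every regular jet,
\begin{equation}\label{eq:Pbb}
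P(k;b(\eta'),b(\eta'))=0 .
\end{equation}
Choose coordinates with $\phi^I=x^I$ and $\eta'=\pm\pd_n$, so that $LV$ is a constant subspace. Put $\beta=\Lie_{\eta'}g^{-1}$, so that $\pi\beta=b(\eta')$. For any function $\chi$, the vector field $\chi\eta'$ preserves $\phi$. Hence \eqref{eq:basic} gives
\[
K\big(\chi\beta-2(\nabla\chi)\eta'\big)=0 .
\]
Using \eqref{eq:P factors}, the coefficients of $d\chi$ and of $\chi$ yield
\[
P(k;h,\beta)=2K_0(h,k\eta'),\qquad\qquad K_0(h,\beta)=0\quad\text{for }h\in LV .
\]
Skew-adjointness of $K$ says that $K_0(h,h')+K_0(h',h)=D_\mu P(e^\mu;h,h')$, which vanishes for $h\in LV$. Therefore $P(k;\beta,\beta)=-2K_0(k\eta',\beta)=0$, proving the claim.

Finally, evaluate \eqref{eq:Pbb} at $b=t\,g(\eta,-)\otimes a$, with $k=\xi$. For $\eta\neq0$ we can choose $\eta'$ with $g(\eta,\eta')\neq0$. The coefficient of $t^3$ then gives $P'(a;a,a)=0$. Since $P'$ is totally symmetric, it is zero.
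\end{proof}

\subsection{The zeroth order part}

We now know that $K=K_0$ is a skew bilinear form. By Lemma \ref{lem:P}, the two mixed blocks of $H$ have order at most one.

\begin{lemma}\label{lem:omega}
There is a tensorial skew form $\omega$ on $\Sym^2W$, depending only on the $2$-jet, such that $K_0(h,h')=\omega(\pi h,\pi h')$ and
\begin{equation}\label{eq:H2 omega}
H_2(kk;z,z')=-4\,\omega(uz,uz').
\end{equation}
\end{lemma}
\begin{proof}
The terms of first order in $\xi$ in the metric component of \eqref{eq:basic} give
\[
H_1(k;h,d\phi(\xi))=2K_0(h,k\xi).
\]
Taking $\xi\in L$ shows that $K_0$ factors through $\pi$. By skew-adjointness, $H_1(k;z,h)=H_1(k;h,z)$. The terms of second order in the scalar component of \eqref{eq:basic} then give, for $z=d\phi(\xi)$ and $z'=d\phi(\xi')$,
\[
H_2(kk;z,z')=2H_1(k;z,k\xi')=4K_0(k\xi',k\xi).
\]
This is \eqref{eq:H2 omega}. By Lemma \ref{lem:cyclic}(2) it determines $\omega$, which therefore depends only on the $2$-jet.
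\end{proof}

\begin{lemma}\label{lem:tau}
The form $K_0$ is independent of the second derivatives of $g$. There is an alternating $3$-form $\tau_k$ on $\Sym^2W$, linear in $k$, such that
\[
\pd_h^kK_0(h',h'')=\tau_k(\pi h,\pi h',\pi h''),\qquad\qquad \pd_z^{kk}\omega=2\tau_k(uz,-,-).
\]
\end{lemma}
\begin{proof}
Keeping $\phi$ fixed, $\int K_0(h,h')$ is an exact $2$-form on the space of metrics, so it is closed. We test its exterior derivative on three variations $\chi_je^{\sqrt{-1}\,t\,k_j\cdot x}h_j$, where the $\chi_j$ have compact support and $k_1+k_2+k_3=0$, and we let $t\to\infty$. The terms of order $t^2$ give
\[
\sum_{\mathrm{cyclic}}\pd_{h_1}^{k_1k_1}K_0(h_2,h_3)=0 .
\]
After substituting $k_3=-k_1-k_2$, the part bilinear in $k_1$ and $k_2$ is $2\pd_{h_3}^{k_1k_2}K_0(h_1,h_2)$. This proves the first claim. The terms of order $t$ now give $\sum_{\mathrm{cyclic}}\pd_{h_1}^{k_1}K_0(h_2,h_3)=0$. For $k_3=0$, this says that $\pd_{h_1}^kK_0(h_2,h_3)$ is invariant under cyclic permutations. It is thus alternating, and it factors through $\pi$ in every argument.

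Finally, covariance under the vector field $(k\cdot x)^2\xi$ at the origin gives $\pd_{d\phi(\xi)}^{kk}K_0=2\pd_{k\xi}^kK_0$, which is the last formula.
\end{proof}

\begin{lemma}\label{lem:sigma}
We have
\begin{equation}\label{eq:sigma tau}
\Sigma_k(z,z';h)=-4\,\tau_k(uz,uz',\pi h).
\end{equation}
Moreover, $\tau_\eta(uz,uz',uz'')=0$ for all $u,z,z',z''\in W$, and $\tau_\eta$ depends only on $g$, $\phi$ and $d\phi$.
\end{lemma}
\begin{proof}
Let $u'=d\phi(l)$, $z'=d\phi(\xi')$ and $z''=d\phi(\xi'')$. Polarizing \eqref{eq:H2 omega} gives
\[
H_2(kl;z',z'')=-2\omega(uz',u'z'')-2\omega(u'z',uz'').
\]
Apply $\pd_z^{kk}$. We use \eqref{eq:H2} and Proposition \ref{prop:defect}(1) on the left and Lemma \ref{lem:tau} on the right. The result says that
\[
\Sigma_k(z,z';l\xi'')+4\tau_k(uz,uz',u'z'')
\]
is symmetric in $z'$ and $z''$. This expression depends on $\xi''$ only through $z''$, by Proposition \ref{prop:defect}(1), and it is skew in $z$ and $z'$. It vanishes by Lemma \ref{lem:cyclic}(4), which proves \eqref{eq:sigma tau}.

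By Proposition \ref{prop:galileon}(1), the left hand side of \eqref{eq:sigma tau} is zero for $h=k\xi$. Hence $\tau_k(uz,uz',uz'')=0$. Replacing $k$ by $k+\eta$ does not change $u$, so $\tau_\eta(uz,uz',uz'')=0$ as well.

Next consider $\pd_{h_0}^k\pd_{h_1}^\eta K_0(h_2,h_3)$. It is alternating in $(h_1,h_2,h_3)$ and in $(h_0,h_2,h_3)$, so it defines an alternating $4$-form on $\Sym^2W$. By what we have just shown, Lemma \ref{lem:plethysm}(1) applies and this form is zero. Thus the tensor $\tau_\eta$ is independent of all derivatives of $g$. Since $d\phi$ is surjective, a change of coordinates with identity $1$-jet removes the second derivatives of $\phi$. Hence $\tau_\eta$ is independent of those too.
\end{proof}

\begin{proposition}\label{prop:tau vanishes}
We have $\tau_\eta=0$ for all $\eta\in L$.
\end{proposition}
\begin{proof}
The group $\mathrm{SO}(L)$ fixes $g$, $\phi$ and $d\phi$, so the linear map $\eta\mapsto\tau_\eta$ is invariant under it. This proves the assertion if $\dim L\geq2$.

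Suppose that $\dim L=1$. We evaluate \eqref{eq:sigma tau} on a constant metric and an affine $\phi$, keeping the value of $\phi$ fixed and letting $p=d\phi$ vary. Let $\eta$ be the unit vector in $L=\ker p$ determined by the orientation, and put $\varepsilon=g(\eta,\eta)=\pm1$. We write $\langle-,-\rangle$ for the inner product on $W\cong L^\perp$, and for $k,l\in V$ we put
\[
u=p(k),\qquad u'=p(l),\qquad k_0=g(k,\eta),\qquad l_0=g(l,\eta).
\]

\medskip
\noindent\textit{The odd part of $G$.} The form $Q_z(y,h)=\pd_z^yG_h$ is cyclic. Two maps $p$ with the same $X$ differ by an element of $\mathrm{SO}(V,g)$, by Witt's theorem. By covariance, $Q_z(kk,ll)$ is therefore a polynomial in $u,u',k_0,l_0$ whose coefficients depend only on $X$. Cyclicity excludes terms of degree three in $(k_0,l_0)$. Hence the part which is odd in $(k_0,l_0)$ has the form
\begin{equation}\label{eq:odd part}
2k_0\,S(z,u;u'u')+2l_0\,S(z,u';uu),
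\end{equation}
where $S(z,u;a)=\varepsilon Q_z(\eta u,a)$ satisfies $S(z,u;uu)=0$.

The operator $\pd_{z'}^k$ varies $p$ by $g(k,-)z'$. This varies $\eta$ by $-k_0z'$, so that
\begin{gather*}
\delta u=\big(\langle u,u\rangle+\varepsilon k_0^2\big)z',\qquad
\delta u'=\big(\langle u,u'\rangle+\varepsilon k_0l_0\big)z',\qquad \delta X=2uz',\\
\delta k_0=-k_0\langle u,z'\rangle,\qquad \delta l_0=-k_0\langle u',z'\rangle .
\end{gather*}
In particular, it preserves the parity in $(k_0,l_0)$. Write $S_a$ for the derivative of $S$ in the direction $\delta X=a$. Differentiating \eqref{eq:odd part} and then setting $l_0=0$, we find that the part of $\pd_{z'}^k\pd_z^{kk}G_{ll}$ which is odd in $k_0$ equals $2k_0T(z,z')$, where
\begin{align*}
T(z,z')={}&\big(\langle u,u\rangle+\varepsilon k_0^2\big)S(z,z';u'u')-\langle u,z'\rangle S(z,u;u'u')+2\langle u,u'\rangle S(z,u;u'z')\\
&-\langle u',z'\rangle S(z,u';uu)+2S_{uz'}(z,u;u'u').
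\end{align*}
Since $k=\varepsilon k_0\eta+u$, the odd part of \eqref{eq:sigma tau} for $h=ll$ is
\begin{equation}\label{eq:T}
T(z,z')-T(z',z)=-2\varepsilon\,\tau_\eta(uz,uz',u'u').
\end{equation}

\medskip
\noindent\textit{Comparing symmetries.} The right hand side of \eqref{eq:T} is independent of $k_0$. Hence $S$ is symmetric in its first two arguments. We can thus write $S(z,u;a)=S(zu,a)$ for a cyclic form $S$ on $\Sym^2W$. This holds for all $X$ in an open set, so the derivatives $S_a$ are cyclic too.

Now take $z=u$ and $z'=u'$. Using Lemma \ref{lem:cyclic}(1), we obtain
\[
T(u,u')=\langle u,u'\rangle S(uu,u'u')+2S_{uu'}(uu,u'u'),\qquad T(u',u)=-2\langle u,u'\rangle S(uu,u'u'),
\]
so that
\[
3\langle u,u'\rangle S(uu,u'u')+2S_{uu'}(uu,u'u')=-2\varepsilon\,\tau_\eta(uu,uu',u'u').
\]
The left hand side is symmetric in $u$ and $u'$, while the right hand side is skew. Both therefore vanish. By Lemma \ref{lem:sigma} and Lemma \ref{lem:plethysm}(2), we conclude that $\tau_\eta=0$.
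\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
If $N<n$, then every conserved covariant second order system is locally variational.
\end{theorem}
\begin{proof}
Consider a regular $2$-jet. By Proposition \ref{prop:first order} we have $K=K_0$. By Proposition \ref{prop:tau vanishes}, $K_0$ does not change if we add $g(\eta,-)\otimes h$, with $\eta\in L$, to the first derivatives of the inverse metric. Doing so adds $g(\eta,-)\otimes\pi h$ to $b$. After finitely many such steps we reach a jet with $b=0$, where $K_0$ vanishes by Corollary \ref{cor:reduction}(2). Thus $K=0$ at all regular jets.

Near a regular point, every variation of $\phi$ is of the form $d\phi(\xi)$. The metric component of \eqref{eq:basic} therefore shows that the block of $H$ from scalar variations to the metric equations is zero. The opposite block vanishes by skew-adjointness. The scalar component of \eqref{eq:basic} then shows that the scalar-scalar block is zero. Since regular jets are dense, $H=0$ everywhere.
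\end{proof}

\section{Examples and applications}\label{sec:examples}

We conclude by deducing the existence of covariant Lagrangians, and by showing that neither the bound on $N$ nor the bound on the order of $E$ can be removed from Theorem \ref{thm:main}.

\subsection{Covariant Lagrangians}

Suppose that $\Delta$ is defined for all metrics, all values of $d\phi$, and all values of $\phi$ in an open set which is star-shaped about $0$. Setting $\phi=0$ gives a conserved system $G(g,0)$ for the metric alone. By covariance and Proposition \ref{prop:galileon}(2), it is a polynomial in the curvature tensor. Let $G^{(r)}$ be its part of degree $r$.

\begin{corollary}\label{cor:lagrangian}
In this situation, if $N<n$, then $\Delta$ is the Euler--Lagrange expression of the covariant second order Lagrangian density
\[
\int_0^1\phi^IE_I(g,t\phi)\,dt+\sum_{2r<n}\frac{2}{2r-n}\,g^{\mu\nu}G^{(r)}_{\mu\nu}.
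\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, $\ell$ is self-adjoint. Hence the variation of the first term in a direction $(h,z)$ is, modulo divergences,
\[
\int_0^1\frac{d}{dt}\Big(\Delta(g,t\phi)\cdot(h,tz)\Big)dt=\Delta(g,\phi)\cdot(h,z)-G(g,0)\cdot h .
\]
The remaining assertion is a form of Lovelock's theorem \cite{Lov71}, whose proof we recall. The polarization $\pd_{h_1}^{y_1}\cdots\pd_{h_r}^{y_r}G^{(r)}_h$ is cyclic in the pairs $(h,y_i)$ and $(h_i,y_i)$. By Lemma \ref{lem:cyclic}(3), $G^{(r)}=0$ unless $2r<n$. Under constant rescalings of the inverse metric, $G^{(r)}$ is homogeneous of degree $r-\frac n2-1$. Each $G^{(r)}$ therefore has a self-adjoint linearization. By Euler's identity, the Euler--Lagrange expression of $g^{\mu\nu}G^{(r)}_{\mu\nu}$ is $(r-\frac n2)G^{(r)}$.
\end{proof}

\begin{remark}
For $n=4$ and $N=2$, the conserved covariant second order systems are the objects studied in \cite{OTKY15}. By Theorem \ref{thm:main} all of them are locally variational, so that the Helmholtz conditions impose no restriction beyond the divergence identity. The same holds for three scalar fields.
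\end{remark}

\subsection{Non-variational systems}

For $N\geq n$ the gradients of the scalars can span the whole cotangent space. The identity \eqref{eq:noether} can then be solved for $E$.

\begin{proposition}\label{prop:counterexample}
Let $N\geq n\geq2$, and let $X$ denote the $n\times n$ matrix formed from the first $n$ scalars. Put $E_I=0$ for $I>n$ and, with $I,J\leq n$,
\begin{align*}
G_{\mu\nu}&=\sqrt{|g|}\,\det(X)\,\pd_\mu\phi^1\pd_\nu\phi^1,\\
E_I&=-\sqrt{|g|}\,\Big(2\delta_I^1\,\nabla^\mu\big(\det(X)\,\pd_\mu\phi^1\big)+\adj(X)_{IJ}\,\nabla^\mu\phi^J\,\pd_\mu X^{11}\Big).
\end{align*}
This is a conserved covariant second order system. It is not variational near any jet at which $d\phi^1,\dots,d\phi^n$ are independent.
\end{proposition}
\begin{proof}
Covariance and the order are clear. We have
\[
2\nabla^\mu\big(\det(X)\,\pd_\mu\phi^1\pd_\nu\phi^1\big)=2\nabla^\mu\big(\det(X)\,\pd_\mu\phi^1\big)\pd_\nu\phi^1+\det(X)\,\pd_\nu X^{11}.
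\]
The identity $\pd_\nu\phi^I\adj(X)_{IJ}\nabla^\mu\phi^J=\det(X)\,\delta^\mu_\nu$ holds where $X$ is invertible, hence everywhere. These two formulas give \eqref{eq:noether}.

Now fix independent $d\phi^1,\dots,d\phi^n$. Then the $X^{IJ}$ are linear coordinates on the space of inverse metrics at a point. In these coordinates, $G$ is a nonzero constant multiple of the $1$-form $|\det X|^{1/2}\,dX^{11}$. The block $K$ of the Helmholtz operator is the exterior derivative of this form, up to sign. It is nonzero because $X^{-1}$ has rank at least two, so that $d\log|\det X|=\operatorname{tr}(X^{-1}dX)$ is not a multiple of $dX^{11}$.
\end{proof}

\begin{example}
In Theorem \ref{thm:main} it is not enough to assume that $G$ has order two. Let $N=n-1\geq2$, let $\Phi=(\phi,X)$, and consider the $(n+1)$-form
\[
\Omega=X^{22}\,dX^{11}\wedge dX^{12}\wedge d\phi^1\wedge\dots\wedge d\phi^N
\]
on $W\times\Sym^2W$. Define $\Delta$ by the usual transgression formula $\int\Delta\cdot w=\int\Phi^*(\iota_{\delta\Phi}\Omega)$, where $\delta\Phi$ is the variation of $\Phi$ induced by $w$. Then $\Delta$ is covariant. It is conserved, since for $w=\Lie_\xi\psi$ the integrand is $\iota_\xi\Phi^*\Omega=0$. The variation of $X$ is algebraic in that of $g$, so $G$ has order two. However, $K$ is the transgression of $d\Omega$, which is nonzero wherever $dX^{12}\wedge d\phi^1\wedge\dots\wedge d\phi^N\neq0$. In this example $E$ has order three.
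\end{example}

\end{document}
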